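# Sharp Query Bounds for Testing Positive Semidefiniteness

Claude

*Autonomous unpublished manuscript*

## Abstract

How many queries are needed to decide whether a symmetric $d\times d$ matrix $A$ is positive semidefinite (PSD) or has an eigenvalue at most $-\epsilon\|A\|_p$, where $\|A\|_p$ is the Schatten $p$-norm? Needell, Swartworth and Woodruff answered this up to logarithmic factors in several settings. We obtain bounds that are tight up to constants, and we close polynomial gaps that remained for $1<p<2$ and for small $d$.

Let $k_1=d^{1-1/p}/\epsilon$, and let $k_2$ be $\epsilon^{-p}$ for $p\le2$ and $d^{1-2/p}/\epsilon^2$ for $p\ge2$. When $d\ge\epsilon^{-p}$, the adaptive vector-matrix-vector complexity is $\Theta(k_2\log k_2)$ with two-sided error and $\Theta(k_1+k_2\log k_2)$ with one-sided error. When $d\le\epsilon^{-p}$, both complexities are $\min(d^2,\,d^{1-1/(2p)}/\sqrt\epsilon)$ up to a factor $O(\log d)$. These two-sided lower bounds hold for arbitrary adaptive linear measurements. In the matrix-vector model, the complexity is $\Theta\big((\epsilon^{-1}\log^2\epsilon^{-1})^{p/(2p+1)}\big)$ for every fixed finite $p$ and all $d\ge1/\epsilon$.

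## 1 Introduction

A real symmetric matrix is positive semidefinite if it has no negative eigenvalue. Needell, Swartworth and Woodruff [NSW22] studied how cheaply this can be tested when the matrix is available only through queries, as happens with the Hessian of a loss function.

We consider three kinds of query. A *matrix-vector query* returns $Av$. A *vector-matrix-vector query* returns $v^TAw$. A *general linear measurement* returns $\langle M,A\rangle=\operatorname{Tr}(MA)$ for an arbitrary symmetric $M$. All answers are exact real numbers. The testing problem is that of [NSW22].

**Definition 1.** Fix $p\in[1,\infty]$ and $\epsilon>0$. A nonzero symmetric matrix $A$ is *far* if $\lambda_{\min}(A)\le-\epsilon\|A\|_p$. An *$\ell_p$-tester* accepts each PSD matrix, and rejects each far matrix, with probability at least $2/3$. It is *one-sided* if it accepts PSD matrices for every outcome of its coins, and *two-sided* in general.

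### 1.1 Our Contributions

We assume throughout that $d\ge2$ and $\epsilon\le1/8$, and we set

$$\kappa=\frac1{\epsilon d^{1/p}},\qquad k_1=\frac{d^{1-1/p}}{\epsilon}=\kappa d,\qquad k_2=\begin{cases}\epsilon^{-p}&p\le2,\\ d^{1-2/p}/\epsilon^2&p\ge2.\end{cases}$$

Thus $\kappa\le1$ exactly when $d\ge\epsilon^{-p}$.

| Setting | Earlier bounds [NSW22, SW23] | This paper | Section |
|---|---|---|---|
| **Vector-matrix-vector, $\kappa\le1$** | | | |
| $p=1$, one- or two-sided | $\Omega(\frac1\epsilon)$, $O(\frac1\epsilon\log^3\frac1\epsilon)$ | $\Theta(\frac1\epsilon\log\frac1\epsilon)$ | 2 |
| One-sided | $\Omega(k_1)$, $O(k_1\log^3k_1)$ | $\Theta(k_1+k_2\log k_2)$ | 2 |
| Two-sided, $1<p<2$ | $\Omega(\epsilon^{-p})$, $\widetilde O(\min(\epsilon^{-2},k_1))$ | $\Theta(\epsilon^{-p}\log\frac1\epsilon)$ | 2 |
| Two-sided, $p\ge2$ | $\widetilde\Theta(k_2)$ | $\Theta(k_2\log k_2)$ | 2 |
| Non-adaptive two-sided, $1<p<2$ | $\Omega(\epsilon^{-2p})$, $O(\min(\epsilon^{-4},k_1^2))$ | $\Theta(\epsilon^{-2p})$ | 5 |
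| **Vector-matrix-vector, $\kappa\ge1$** | | | |
| One- or two-sided | $\Omega(d)$, $\widetilde O(d\min(d,\kappa,\epsilon^{-p/(2p+1)}))$ | $\Omega(\min(d^2,d\sqrt\kappa))$, $O(\min(d^2,d\sqrt\kappa\log d))$ | 3 |
| The same, $\kappa\le d^{1/10}$ | as above | $\Theta(d\sqrt\kappa\log d)$ | 3 |
| **Matrix-vector, fixed $p<\infty$, $d\ge1/\epsilon$** | | | |
| One- or two-sided | $\Omega(\epsilon^{-p/(2p+1)})$, $O(\epsilon^{-p/(2p+1)}\log\frac1\epsilon\log d)$, no $\log d$ if $p=1$ | $\Theta\big((\frac1\epsilon\log^2\frac1\epsilon)^{p/(2p+1)}\big)$ | 4 |

*Table 1. Testers are adaptive unless marked otherwise. Our constants are absolute, except in the last row, where they may depend on $p$.*

**Tight Bounds for Adaptive Testers.** Exactly one of the three logarithms in the $\ell_1$-tester of [NSW22] is necessary. For $p>1$ and large $d$, one-sided testers need no logarithm at all. For $1<p<2$ and large $d$, our two-sided testers are polynomially faster than earlier ones.

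**Lower Bounds for General Measurements.** We prove that detecting a rank-one spike of constant strength in an $n\times n$ Gaussian matrix takes $\Omega(n\log n)$ linear measurements, even if each depends on all earlier answers. Every vector-matrix-vector lower bound in Table 1, apart from the one-sided term $k_1$, holds for general linear measurements.

**The Low-Dimensional Range.** The one-sided lower bound $\Omega(k_1)$ is stated in [NSW22] without a condition on $d$, but its proof needs $\kappa=O(1)$. We show that at $\kappa=1$ the dependence on $\epsilon$ changes from $1/\epsilon$ to $1/\sqrt\epsilon$. For $d^{1/10}<\kappa<d^2$ our bounds still differ by a factor of up to $\log d$.

**Matrix-Vector Queries.** We remove the dependence on $d$ from the upper bound and determine the power of $\log(1/\epsilon)$. For $p=1$ the complexity is $\Theta(\epsilon^{-1/3}\log^{2/3}(1/\epsilon))$.

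### 1.2 Our Techniques

**Vector-Matrix-Vector Queries.** We first run a random walk that uses only the sign of each answer, so it needs no knowledge of the scale of $A$. At a random time, its position $x$ has $Ax$ well correlated with the negative eigenspaces. From that point we run the version of Oja's iteration [Oja82] introduced in [NSW22]. Constant-factor growth then suffices to reject, and a difference of two iterates serves as a witness. In low dimension we use momentum instead.

**Lower Bounds.** In the spiked model, the signal collected by a window of queries is bounded in terms of the information held at the end of that window. That information is in turn bounded by the total signal collected. For short windows, the two inequalities limit the signal to geometric growth. For very small $\epsilon$ we use a block-diagonal log-concave input. We push one block out of the PSD cone by a map that preserves every answer and loses only a constant factor in measure.

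**Matrix-Vector Queries.** Our hard input is a spiked inverse Wishart matrix. It has few large eigenvalues, which keeps its Schatten norm small. It also has many small eigenvalues, which hide the spike.

### 1.3 Additional Related Work

**PSD Testing.** Swartworth and Woodruff [SW23] gave an optimal eigenvalue sketch, which settles non-adaptive two-sided testing for $p\ge2$ and $\kappa\le1$. Lower bounds for integer sketches appear in [GLW+25]. Testing from bounded entries is studied in [BCJ20, NV26].

**Query Lower Bounds.** Truncated likelihood ratios and geometric growth of information were used by Simchowitz, El Alaoui and Recht [SER17, SER18] for matrix-vector queries to spiked matrices, and Section 2.2 builds on those ideas. For linear measurements, [LW16] treats the non-adaptive case. Kacham and Woodruff [KW23] show that recovering a spike with $k\ge n$ measurements per round takes $\Omega(\log(n^2/k)/\log\log n)$ rounds, which does not bound the total number of fully adaptive measurements. The conditioning in Section 4 is modeled on the Wishart argument of [BHSW20]. Related matrix-vector bounds for low-rank approximation and linear systems appear in [BN23, ZWZ+26, DEM26].

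**Optimization.** Our sign walk resembles comparison-based random search [BGR20]. The iteration in Section 3.1 is a form of accelerated random descent [LS13, NS17], and the energy we use to analyze it is of the kind used in [JNJ18].

### 1.4 Notation

We write $f(x)=x^TAx$. Unsubscripted norms are Euclidean or operator norms, and $\|X\|_{L^q}=(\mathbb E|X|^q)^{1/q}$. The letters $c,C$ denote positive absolute constants that may change from line to line. The vectors $g,g',g_t$ are independent standard Gaussians. We use the identities

$$\mathbb E[(g^Tb)^2g^THg]=\|b\|^2\operatorname{Tr}H+2b^THb,\qquad \mathbb E\,(a^T(gg^T-I)b)^2=\|a\|^2\|b\|^2+(a^Tb)^2.\tag{1}$$

Bernstein's inequality [Ver18] gives, with probability at least $1-2e^{-s}$,

$$|g^TAg-\operatorname{Tr}A|\le C(\sqrt s\,\|A\|_F+s\|A\|).\tag{2}$$

If $X$ is a polynomial of degree at most four in Gaussian variables, hypercontractivity [Jan97] gives

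$$\Pr(|X|>s\|X\|_{L^2})\le Ce^{-c\sqrt s}.\tag{3}$$

In particular, $O(1)$ samples of $X$ estimate $\|X\|_{L^2}$ within a factor of $2$ with probability $0.99$.

Let $h(\lambda)=\min(\lambda^2,|\lambda|)$. If $A$ is far and $\lambda_{\min}(A)=-1$, then

$$\|A\|_1\le k_1,\qquad \operatorname{Tr}h(A)\le k_2,\qquad\|A\|_F\le k_2.\tag{4}$$

The first two bounds follow from Hölder's inequality and $h(\lambda)\le|\lambda|^{\min(p,2)}$. The third follows from the second and $\lambda^2=h(\lambda)\max(1,|\lambda|)$.

In lower bounds we reduce the error to a small constant by repetition, fix the coins, and pad hard inputs with zeros. We take linear measurements to be orthonormal, by Gram–Schmidt. Since one query is always needed, we may assume that the claimed bound exceeds any given constant.

## 2 Vector-matrix-vector queries

### 2.1 Optimal one-sided and two-sided testers

**Theorem 2.** *There is a two-sided $\ell_p$-tester that makes $O(k_2\log k_2)$ vector-matrix-vector queries. There is a one-sided $\ell_p$-tester that makes $O(k_1+k_2\log k_2)$ such queries and returns a vector $v$ with $f(v)<0$ whenever it rejects.*

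Both testers will be invariant under positive scaling of $A$, so for far inputs we assume $\lambda_{\min}(A)=-1$. Let $m=Ck_2$ with $C$ large, and let $\mu_0=10^{-4}$. Call $x$ a *warm start* if $m/128\le\|Ax\|\le60m$ and at least half of $\|Ax\|^2$ lies in eigenspaces with eigenvalue below $-\mu_0$. To find one, we run

$$x_0=0,\qquad x_{t+1}=\left(1-\tfrac1m\right)\left(x_t-\operatorname{sgn}(g_t^TAx_t)\,g_t\right),$$

where $\operatorname{sgn}(0)=1$.

**Lemma 3.** *Let $A$ be far, let $N=\lceil m\log m\rceil$, and let $t$ be uniform in $\{0,\dots,N-1\}$. Then $x_t$ is a warm start with probability at least $1/2$.*

*Proof.* Given $x_t$, the step $-\operatorname{sgn}(g_t^TAx_t)g_t$ has second moment matrix $I$ and mean $-\beta Ax_t/\|Ax_t\|$, where $\beta=\sqrt{2/\pi}$. Here and below $0/0=0$.

**Step 1: The walk escapes.** Let $u$ be a unit eigenvector for $-1$. Put $z_t=u^Tx_t$, $a=m/64$, $\phi(z)=\frac12\log(a+z^2)$ and $s=z_t^2/(a+z_t^2)$. We have $|\phi'''|\le Ca^{-3/2}$, and multiplying the argument by $1-1/m$ lowers $\phi$ by at most $2/m$. So Taylor's theorem gives, for large $m$,

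$$\mathbb E[\phi(z_{t+1})-\phi(z_t)\mid x_t]\ge\frac{\beta s}{\|Ax_t\|}+\frac{(1-s)(1-2s)}{2a}-\frac1{16a}.$$

The right side is always at least $-2/(16a)$. Since $2\beta>3/2$, it is at least $7/(16a)$ when $\|Ax_t\|\le a/2$.

Minkowski's inequality gives $\mathbb Ez_N^2\le m^2$, so $\mathbb E\phi(z_N)-\phi(0)\le\log m$. The average drift is therefore below $1/(16a)$. It follows that $\|Ax_t\|>a/2=m/128$ with probability at least $2/3$.

**Step 2: The other eigenspaces contribute little.** For $F\succeq0$ we have

$$\left(1+\tfrac2m\right)\mathbb E\,x_{t+1}^TFx_{t+1}\le\mathbb E\left[x_t^TFx_t-2\beta\frac{x_t^TFAx_t}{\|Ax_t\|}\right]+\operatorname{Tr}F.$$

Summing over $t<N$ shows that the randomly chosen iterate $x$ satisfies

$$\frac1m\mathbb E\,x^TFx+\beta\,\mathbb E\frac{x^TFAx}{\|Ax\|}\le\frac12\operatorname{Tr}F.$$

Let $b=Ax$, and let $P_J$ be the spectral projector of $A$ for an interval $J$. For $0\le\mu\le1$, the choice $F=A^2P_{[-\mu,1]}$ has $x^TFAx/\|b\|\ge-\mu\|P_{[-\mu,1]}b\|$. Using this choice, then $F=AP_{(1,\infty)}$, and applying (4), we get

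$$\left(\mathbb E\|P_{[-\mu,1]}b\|^2\right)^{1/2}\le\mu m+\sqrt{k_2m},\qquad\mathbb E\frac{\|P_{(1,\infty)}b\|^2}{\|b\|}\le k_2.$$

By Markov's inequality, with probability at least $17/20$,

$$\|P_{[-\mu_0,1]}b\|\le m/256,\qquad\|P_{[-1,1]}b\|\le40m,\qquad\|P_{(1,\infty)}b\|^2\le20k_2\|b\|.$$

If also $\|b\|\ge m/128$, the first and third components each carry at most a quarter of $\|b\|^2$. Then $\|b\|\le40\sqrt2\,m$, and $x$ is a warm start. ∎

Next, from a given vector $x_0$, we run

$$y_t=g_t^TAx_t,\qquad r_t=g_t^TAx_0,\qquad x_{t+1}=x_t-\eta y_tg_t\qquad(0\le t<N).\tag{5}$$

Set $\tau_0=80/\mu_0$, $\tau_1=10^5\tau_0$ and $K=200e^{4\tau_1}$. Call the run *expanding* if

$$\sum y_tr_t>4\sum r_t^2\qquad\text{and}\qquad\sum y_t^2\le K\sum r_t^2.$$

**Lemma 4.** *Let $N\ge Ck_2$ with $C$ large.*

1. *If $A$ is far, $x_0$ is a warm start and $\tau_0\le\eta N\le\tau_1$, the run is expanding with probability at least $0.9$.*
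2. *If $A$ is PSD, $x_0$ is arbitrary and $\eta\|A\|\le1$, the run is expanding with probability at most $0.1$.*

*Proof.* Let $b_t=Ax_t$ and $R=I-\eta A$. If $b_0=0$ the run is not expanding. Otherwise scale $x_0$ so that $\|b_0\|=1$. Then $N/2\le\sum r_t^2\le2N$ with probability $0.99$. Unrolling (5) gives

$$\sum_t y_tr_t=\frac{b_0^T(x_0-x_N)}\eta=\sum_tb_0^TR^tb_0+\sum_t(R^{N-1-t}b_0)^T(g_tg_t^T-I)b_t.\tag{6}$$

The last sum, which we call $Y$, is a sum of martingale differences.

For part 1, we have $\eta k_2\le1/3$, so $0\preceq R\preceq(1+\eta)I$. Let $H=h(A)$. The inequality $\lambda h(\lambda)\ge\lambda^2-2h(\lambda)$ holds for $\lambda\ge-1$. Together with (1) and (4) it gives

$$\mathbb E[x_{t+1}^THx_{t+1}\mid x_t]\le x_t^THx_t-2\eta x_t^THAx_t+3\eta^2k_2\|b_t\|^2\le(1+4\eta)x_t^THx_t-\eta\|b_t\|^2.$$

Since $x_0^THx_0\le1$, we obtain $\sum\mathbb Ey_t^2=\sum\mathbb E\|b_t\|^2\le e^{4\tau_1}N$, and hence $\mathbb EY^2\le2e^{6\tau_1}N$. So with probability $0.98$ we have $\sum y_t^2\le KN/2$ and $|Y|\le N$. The first sum on the right of (6) is at least $\frac12\sum_t\eta\mu_0t\ge10N$. This proves part 1.

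For part 2, we have $\|R\|\le1$, so that first sum is at most $N$. Let $L=2KN$. Since $\mathbb E[e^{-y_t^2/L}\mid x_t]=(1+2\|b_t\|^2/L)^{-1/2}$,

$$\mathbb E\left[e^{-\sum y_t^2/L}\left(1+\tfrac2L\textstyle\sum\|b_t\|^2\right)^{1/2}\right]\le1.$$

Thus the probability that $\sum y_t^2\le L$ while $\sum\|b_t\|^2>10^5L$ is at most $0.01$. If we stop $Y$ just before $\sum\|b_t\|^2$ exceeds $10^5L$, it has variance $O(N)$, and so is at most $N$ with probability $0.99$. Outside these exceptional events, $\sum y_t^2\le K\sum r_t^2$ implies $\sum y_tr_t\le2N\le4\sum r_t^2$. ∎

*Proof of Theorem 2.* Let $x_0$ be the random iterate from Lemma 3. From $O(1)$ samples of $g^TA(x_0+g')$, compute an estimate $\sigma$ of $(\|Ax_0\|^2+\|A\|_F^2)^{1/2}$ that is correct within a factor of $2$ with probability $0.99$. Accept if $\sigma=0$. For a warm start, a correct estimate lies in $[m/256,122m]$. Let $L$ be a large constant.

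The two-sided tester runs (5) with $N=\lceil Lm\rceil$ and $\eta=122\tau_0m/(N\sigma)$, and rejects if the run is expanding. By Lemmas 3 and 4, it rejects far inputs with probability at least $0.4$ and PSD inputs with probability at most $0.11$. A constant number of repetitions separates these cases.

For the one-sided tester, let $N_*=\lceil L'(k_1+k_2\log k_2)\rceil$, with $L'$ a constant much larger than $L$. Let $\Lambda$ be the largest of $20N_*$ independent samples of $|g^TAg|$. Run (5) for $N_*$ steps with $1/\eta=L\sigma+2\Lambda$, and reject if $f(x_t-x_0)<0$ for some $t$.

Suppose that $A$ is far, $x_0$ is warm and $\sigma$ is correct. By (2) and (4), $\Lambda\le k_1+Ck_2\log N_*$ with probability $0.99$. Since $k_2\log N_*\le k_2\log k_2+\sqrt{k_2N_*}$, this makes $N:=\lceil\tau_0/\eta\rceil$ at most $N_*$. By symmetry, with probability at least $20/21$ every step has $g_t^TAg_t\le\Lambda$. In that case

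$$f(x_{t+1}-x_0)-f(x_t-x_0)=-2\eta y_t(y_t-r_t)+\eta^2y_t^2\,g_t^TAg_t\le\eta\left(r_t^2-\tfrac12y_t^2\right).$$

With probability $0.9$ the first $N$ steps are expanding, and then Cauchy–Schwarz gives $\sum y_t^2>16\sum r_t^2$. Hence $f(x_N-x_0)<0$. Repeating a constant number of times completes the proof. ∎

### 2.2 Lower bounds

Let $W$ be a standard Gaussian in the space of symmetric $n\times n$ matrices with the Frobenius inner product. Then $\Pr(\|W\|>\sqrt{2n}+s)\le2e^{-s^2/2}$ [DS01]. Let $u\sim\mathcal N(0,I_n)$ be independent of $W$.

**Theorem 5.** *Let $m$ be sufficiently large, and suppose that $\gamma:=2(n+1)/m-1\ge m^{-1/20}$. Consider any algorithm that makes $T\le c(n/\gamma)\log m$ adaptive linear measurements of $Y$. Its transcripts for $Y=W$ and for $Y=W+(uu^T-I)/\sqrt m$ are within $0.1$ in total variation.*

*Proof.* The hypotheses give $T\le m^{1.06}$. Let $M_1,\dots,M_T$ be the orthonormal measurements and $y_1,\dots,y_T$ the answers. Define

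$$a_t=\frac{u^TM_tu-\operatorname{Tr}M_t}{\sqrt m},\quad Q_t=\sum_{i\le t}a_i^2,\quad\Gamma_t=\frac2{n+1}\sum_{i\le t}M_i^2,\quad\Phi_t=(1+\gamma)\,u^T\Gamma_tu.$$

The squares of a full orthonormal basis sum to $\mathbb EW^2=\frac{n+1}2I$, so $0\preceq\Gamma_t\preceq I$.

Let $P_0$ and $P_1$ be the laws of $(u,y)$ in the two cases. Under $P_0$ the $y_t$ are independent standard Gaussians, independent of $u$. Under $P_1$ the same holds for the $y_t-a_t$. Put $z=\log m$ and $B_*=m^{1/5}$.

**Step 1: Changing measure.** The log-likelihood ratio of the first $t-1$ answers is $Q_{t-1}/2+\sum_{i<t}a_i(y_i-a_i)$. By the exponential martingale inequality, every event $E$ determined by $u,y_1,\dots,y_{t-1}$ satisfies

$$P_1(E,\ Q_{t-1}\le B)\le e^{-z^2/2}+e^{B/2+z\sqrt B}P_0(E).\tag{7}$$

We apply this to two kinds of event.

First, for $\|M\|_F=1$ the product formula for Wiener chaos [Jan97] gives

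$$(u^TMu-\operatorname{Tr}M)^2=I_4(M\otimes M)+4u^TM^2u-2.$$

Here $I_4$ maps tensors linearly to quartic polynomials in $u$, with $\mathbb EI_4(F)^2\le24\|F\|_F^2$. So for fixed measurements, $Q_t-\Phi_t+2t/m$ is a quartic with second moment at most $24t/m^2$. By (3), $P_0(Q_t>\Phi_t+1)\le\exp(-m^{0.22})$.

Second, let $0\preceq F_t\preceq I$ be a function of $M_1,\dots,M_t$, to be chosen below. Gaussian concentration gives

$$P_0\left(\|F_t^{1/2}u\|>\sqrt{\operatorname{Tr}F_t}+\sqrt B+2z\right)\le e^{-(\sqrt B+2z)^2/2}.$$

Now take a union bound in (7) over $t\le T$ and integers $1\le B\le B_*+1$. With $P_1$-probability $1-o(1)$, every $t$ with $Q_{t-1}\le B_*$ satisfies

$$Q_t\le\Phi_t+1,\qquad\|F_t^{1/2}u\|\le\sqrt{\Phi_t}+\sqrt{\operatorname{Tr}F_t}+3z.\tag{8}$$

**Step 2: Bounding the growth.** On this event we prove $Q_t\le B_*$ by induction on $t$. By (8) it suffices to show $\Phi_t\le m^{0.19}$, and we may use (8) at all times up to $t$.

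Let $\ell=\lfloor m/16\rfloor$ and $N_t=\Gamma_t-\Gamma_{t-\ell}$, where $\Gamma_i=0$ for $i\le0$. Then

$$\operatorname{Tr}N_t\le\frac1{4(1+\gamma)},\qquad\frac T\ell\le Cc\,\frac{1+\gamma}\gamma\,z,$$

where $c$ is the constant in the theorem.

If $\gamma>1/100$, take $F_t=4(1+\gamma)N_t$. Squaring (8) gives $4(\Phi_t-\Phi_{t-\ell})\le2\Phi_t+32z^2$. Thus $\Phi_t\le2\Phi_{t-\ell}+16z^2$, and $\Phi_t\le m^{0.19}$ for small $c$.

If $\gamma\le1/100$, take $F_t=2\Gamma_t-\Gamma_t^2$, which has trace at most $z/\gamma$. Squaring (8) gives $u^TF_tu\le(1+\gamma)\Phi_t+Cz^2/\gamma^2$. Subtracting $u^T\Gamma_tu$,

$$u^T\Gamma_t(I-\Gamma_t)u\le\Delta:=2\gamma\Phi_t+Cz^2/\gamma^2.$$

The same bound holds with $\Gamma_{t-\ell}$ in place of $\Gamma_t$. Apply $N_t^{1/2}$ to the identity

$$u=\Gamma_{t-\ell}u+N_tu+(I-\Gamma_t)u.$$

Since $N_t\preceq I-\Gamma_{t-\ell}$ and $N_t\preceq\Gamma_t$, the first and third terms have images of norm at most $\sqrt\Delta$. The image of the second has norm at most $\frac14\|N_t^{1/2}u\|$. Hence $u^TN_tu\le\frac{64}9\Delta$, which gives

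$$\Phi_t\le(1+20\gamma)\Phi_{t-\ell}+Cz^2/\gamma^2.$$

Iterating, $\Phi_t\le Cz^2\gamma^{-3}m^{Cc}\le m^{0.19}$.

**Step 3: Comparing the transcripts.** Replace the drift $a_t$ by $\tilde a_t=a_t\mathbf 1[Q_t\le B_*]$. By Step 2 this changes $P_1$ by $o(1)$ in total variation. Let $L(u)$ be the new likelihood ratio, and let $u'$ be an independent copy of $u$. Then $L(u)L(u')=Ze^R$, where $Z$ is the likelihood ratio for the drift $\tilde a_t(u)+\tilde a_t(u')$ and $R=\sum_t\tilde a_t(u)\tilde a_t(u')$. We have $\mathbb E_0Z=1$, $\mathbb E_0Z^2\le e^{4B_*}$ and $R\le B_*$.

The variable $R$ equals one of the partial sums $\sum_{i\le t}a_i(u)a_i(u')$. For a fixed transcript, each of these is a quartic with second moment $4t/m^2$. By (3), $P_0(R>0.01)\le T\exp(-m^{0.22})$. Therefore

$$\mathbb E_0L(u)L(u')\le e^{0.01}+e^{3B_*}P_0(R>0.01)^{1/2}\le1.02.$$

So the $\chi^2$ divergence of the modified transcript from the null transcript is at most $0.02$. The original total variation distance is at most $\frac12\sqrt{0.02}+o(1)$. ∎

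**Corollary 6.** *A two-sided $\ell_p$-tester needs $\Omega(k_2\log k_2)$ linear measurements if $\kappa\le1$, and $\Omega(d\log d)$ if $\kappa\ge1$.*

*Proof.* Take $n=\lfloor\epsilon^{-p}\rfloor$ if $p\le2$ and $\kappa\le1$, and $n=d$ otherwise. Let $m=\min(n,\,n^{1-2/p}/\epsilon^2)/400$ and $A=2\sqrt n\,I-Y$. Without the spike, $A$ is PSD with probability $1-o(1)$. With the spike, with probability $1-o(1)$,

$$\lambda_{\min}(A)\le-\frac n{2\sqrt m},\qquad\|A\|_p\le5n^{1/2+1/p}+\frac{2n}{\sqrt m},$$

so $A$ is far. Since $n/\gamma\ge m/2$, Theorem 5 gives the bound $\Omega(m\log m)$. ∎

The remaining term in the one-sided bound is due to [NSW22]. We include a direct proof.

**Proposition 7.** *If $\kappa\le1$, a one-sided $\ell_p$-tester needs $\Omega(k_1)$ vector-matrix-vector queries.*

*Proof.* For a uniform unit vector $u$, the matrix $A=I-(1+2/\kappa)uu^T$ is far. Orthonormalize the vectors used in the $T$ queries as they arrive, and reveal their inner products with $u$. The unrevealed part of $u$ always has a uniform direction. So the projector $P$ onto the span of these vectors satisfies $\mathbb E\|Pu\|^2\le2T/d$.

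The matrix $PAP$ gives the same answers as $A$, and it is PSD unless $\|Pu\|^2>1/(1+2/\kappa)$. By Markov's inequality, the tester rejects with probability at most $6T/k_1$. ∎

## 3 Vector-matrix-vector queries in low dimension

Throughout this section $\kappa\ge1$.

### 3.1 An accelerated one-sided tester

**Theorem 8.** *There is a one-sided $\ell_p$-tester that makes $O(\min(d^2,d\sqrt\kappa\log d))$ vector-matrix-vector queries.*

*Proof.* We can read all of $A$ with $d^2$ queries, so assume $\kappa\le d^2$. Using $O(1)$ samples, rescale $A$ so that $\|g^TAg\|_{L^2}\in[1/4,1]$ with probability $0.99$. This norm is at most $\sqrt3\|A\|_1$, so a far input then has $\mu:=-\lambda_{\min}(A)\ge1/(7k_1)$.

Let $\eta$ be a small constant and $\theta=\eta/\sqrt d$. Draw $x_0\sim\mathcal N(0,I)$ and $v_0\sim\mathcal N(0,I/d)$ independently, and iterate

$$w_t=x_t+\theta v_t,\quad y_t=g_t^TAw_t,\quad x_{t+1}=w_t-\eta y_tg_t,\quad v_{t+1}=v_t-\theta y_tg_t.$$

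Reject as soon as $f(x_t)<0$ or $f(v_t)<0$.

Suppose that $A$ is far. Let $\mathcal S_t$ be the event that $f(x_t),f(v_t)\ge0$, and let $\pi_t$ be the probability that $\mathcal S_{t+1}$ fails given $(x_t,v_t)$. Let $\mathcal A_t$ be the event that $\mathcal S_s$ holds and $\pi_s\le1/2$ for all $s\le t$. If $\Pr(\mathcal A_N)\le1/2$, then the tester rejects within $N+1$ steps with probability at least $1/4$, and repetition finishes the proof.

**Step 1: The energy decreases.** Put $E_t=f(x_t)+\|v_t\|^2$ and $b_t=Aw_t$. Expanding gives

$$E_{t+1}=E_t-\theta^2f(v_t)-2\eta y_t^2+y_t^2\left(\eta^2f(g_t)+\theta^2\|g_t\|^2\right)+2\theta v_t^T(I-g_tg_t^T)b_t.$$

On $\mathcal A_t$, multiply by $\mathbf 1_{\mathcal S_{t+1}}$ and take the conditional expectation. Since $\pi_t\le1/2$ and $y_t$ is Gaussian, $\mathbb E[y_t^2\mathbf 1_{\mathcal S_{t+1}}]\ge\|b_t\|^2/20$. The fourth term contributes at most $5\eta^2\|b_t\|^2$. The last term has mean zero, so by (1) and Cauchy–Schwarz it contributes at most

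$$\sqrt{8\pi_t}\,\theta\|v_t\|\|b_t\|\le\pi_tE_t+2\theta^2\|b_t\|^2.$$

The first term contributes $(1-\pi_t)E_t$ and the second is nonpositive, so the total is at most $E_t-\eta\|b_t\|^2/20$. As $\mathbb E|E_0|\le2$, we conclude that

$$\sum_t\mathbb E[\|b_t\|^2\mathbf 1_{\mathcal A_t}]\le40/\eta,\qquad\mathbb E[\|v_t\|^2\mathbf 1_{\mathcal A_t}]\le2.\tag{9}$$

**Step 2: One coordinate grows.** Let $u$ be a unit eigenvector for $-\mu$. Choose $\alpha>0$ with $\theta\alpha^2=\mu\beta$, where $\beta=\theta+\alpha(\eta+\theta^2)$. Then $\alpha\ge\sqrt\mu$, and $M_t=u^T(\alpha w_t+v_t)$ satisfies

$$M_{t+1}=(1+\alpha\theta)M_t-\beta e_t,\qquad e_t=u^T(g_tg_t^T-I)b_t.$$

On $\mathcal A_N$ we therefore have $M_N=(1+\alpha\theta)^N(M_0-Y)$, where $Y=\sum_{t<N}(1+\alpha\theta)^{-t-1}\beta e_t\mathbf 1_{\mathcal A_t}$.

The variable $M_0$ is Gaussian with variance at least $\sigma^2:=\alpha^2+1/d$. Since $\beta\le3\eta\sigma$, (1) and (9) give $\mathbb EY^2\le720\eta\sigma^2$. So for small $\eta$, we have $|M_0-Y|\ge\sigma/10$ with probability at least $0.8$.

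On the other hand, $|u^Tw_N|\le\|b_N\|/\mu$, so (9) gives $\mathbb E[M_N^2\mathbf 1_{\mathcal A_N}]\le C\sigma^2(k_1^2+d)$. Hence

$$\Pr(\mathcal A_N)\le0.2+C(k_1^2+d)(1+\alpha\theta)^{-2N}.$$

Since $\alpha\theta\ge c/(d\sqrt\kappa)$ and $k_1\le d^3$, it suffices to take $N=Cd\sqrt\kappa\log d$. ∎

### 3.2 Lower bounds

Since $\epsilon\|A\|_p\le\|A\|/\kappa$, a nonzero matrix with $\lambda_{\min}(A)\le-\|A\|/\kappa$ is far.

**Corollary 9.** *If $\kappa\le d^{1/10}$, a two-sided $\ell_p$-tester needs $\Omega(d\sqrt\kappa\log d)$ linear measurements.*

*Proof.* By Corollary 6 we may assume $\kappa\ge25$. Apply Theorem 5 with $n=d$ and $m=2n/\lambda^2$, where $\lambda=1+5/\sqrt\kappa$. Then $10/\sqrt\kappa\le\gamma\le16/\sqrt\kappa$. Let $A=(2+1/\kappa)I-\sqrt{2/n}\,Y$. Without the spike, $A$ is PSD with probability $1-o(1)$.

With the spike, tridiagonalize $\sqrt{2/n}\,W$ starting from $u/\|u\|$. The diagonal entries are $\mathcal N(0,2/n)$, and the $i$th off-diagonal entry is distributed as $\chi_{n-i}/\sqrt n$ [DE02]. So with probability $1-o(1)$, the leading block of $\sqrt{2/n}\,Y$ of order $\lceil n^{1/4}\rceil$ is within $O(n^{-1/3})$ in operator norm of $\lambda e_1e_1^T$ plus the adjacency matrix of a path.

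On this block, the vector $(\lambda^{-i})_i$ has Rayleigh quotient at least $\lambda+1/\lambda-O(n^{-1/3})\ge2+12/\kappa$. Thus, with probability $1-o(1)$, we have $\lambda_{\min}(A)\le-11/\kappa$ and $\|A\|\le9$, so $A$ is far. ∎

For larger $\kappa$ we use a different construction.

**Theorem 10.** *For every $\kappa\ge1$, a two-sided $\ell_p$-tester needs $\Omega(\min(d^2,d\sqrt\kappa))$ linear measurements.*

Let $b=\lfloor\min(\sqrt{\kappa/3},d/2)\rfloor$ and $r=\lfloor d/(2b)\rfloor$. By Corollary 6 we may assume that $b$ is large. Put $D_0=b(b+1)/2$ and $D=rD_0$. We must prove a lower bound of $\Omega(D)$.

For a symmetric $b\times b$ matrix $X$, let $Z(X)=(I-X)\oplus(I+X)$. A tuple $x=(X_1,\dots,X_r)\in\mathbb R^D$ defines the input $A=\bigoplus_jZ(X_j)$. This input is PSD if $\max_j\|X_j\|\le1$, and far if $1+b^{-2}\le\max_j\|X_j\|\le2$. A linear measurement of $A$ amounts to a linear measurement of $x$.

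Let $\mu$ be the law under which the blocks are independent, with density proportional to $e^{-U}$ on $\{\|X\|<1\}$, where

$$U(X)=\frac{\alpha b}2\|X\|_F^2-10\log\det Z(X).$$

Here $\alpha\le1$ is a small constant fixed below. The function $U$ is nonnegative and $\alpha b$-strongly convex. We will integrate by parts in the form

$$\mathbb E\langle v,\nabla U\rangle=\mathbb E\operatorname{div}v.\tag{10}$$

The factor $(\det Z)^{10}$ makes the boundary terms vanish for every vector field $v$ used below.

**Lemma 11.** *Let $\rho_s=\operatorname{Tr}(Z(X)+sI)^{-1}$ for a block $X$ drawn from $\mu$. Then $\|\rho_0\|_{L^4}\le Cb^2$, and $\|\rho_s\|_{L^2}\le Cb/\sqrt s$ for $s>0$.*

*Proof.* We have $\nabla U=\alpha bX+20X(I-X^2)^{-1}$. Diagonalizing $X$ shows that $\langle X,\nabla U\rangle\ge10(\rho_0-2b)$ and $\langle X,\nabla\rho_0\rangle\le\rho_0^2$. So for $0\le j\le3$, applying (10) to $v=\rho_0^jX$ gives

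$$(10-j)\,\mathbb E\rho_0^{j+1}\le(D_0+20b)\,\mathbb E\rho_0^j.$$

This proves the first claim.

For the second, let $z=1+s$, $R=(zI-X)^{-1}$ and $v=(I-X^2)R=zI+X-(z^2-1)R$. Then

$$\operatorname{div}v=D_0-\tfrac{z^2-1}2\left((\operatorname{Tr}R)^2+\operatorname{Tr}R^2\right),\qquad\langle v,\nabla U\rangle\ge-(\alpha b+20)b.$$

Hence $s\,\mathbb E(\operatorname{Tr}R)^2\le Cb^2$. The same holds with $-X$ in place of $X$. ∎

*Proof of Theorem 10.* Consider a deterministic algorithm that makes $T\le\theta D/4$ orthonormal measurements of $x\sim\mu$. The constant $\theta\le1/2$ is fixed in Step 3. The answers determine an affine subspace $\mathcal F$ containing $x$. Let $\mathcal F_0$ be the parallel linear subspace, and $\Pi$ the orthogonal projector onto it.

Complete the measurements to an orthonormal basis, as a function of the answers. The resulting coordinate map is a bijection that preserves norms and standard Gaussian measure, so it preserves Lebesgue measure. Thus, given the answers, $x$ has density proportional to $e^{-\mathbf U}$ on $\mathcal F$, where $\mathbf U(x)=\sum_jU(X_j)$. Let $\bar x$ be its conditional mean.

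**Step 1: Directions that preserve the answers.** Write $\Pi_{ij}$ for the $D_0\times D_0$ blocks of $\Pi$. Let $P_j$ be the spectral projector of $I-\Pi_{jj}$ for eigenvalues at most $\theta$. Put $P=\bigoplus P_j$ and $\Lambda=\bigoplus\Pi_{jj}P_j$. Since $\operatorname{Tr}(I-\Pi)=T$,

$$\dim(\mathcal F_0\cap\operatorname{range}P)\ge D-T-T/\theta\ge D/2.$$

Let $G=\mathbb E[(x-\bar x)\nabla\mathbf U(x)^T\mid\mathcal F]$. Integrating by parts on $\mathcal F$ shows that $G$ is the identity on $\mathcal F_0$. Also, $\Lambda$ maps $\operatorname{range}P$ onto itself with singular values at least $1/2$. Hence $\|G\Lambda\|_1\ge D/4$.

Choose an orthogonal matrix $B$, depending only on the answers, with $\operatorname{Tr}(BG\Lambda)=\|G\Lambda\|_1$. Let $\xi=B(x-\bar x)$ have blocks $\xi_j$, and define

$$V_{ij}=\Pi_{ij}P_j\xi_j,\qquad v_j(x)=(V_{1j},\dots,V_{rj})\in\mathcal F_0.$$

On $\mathcal F$ the field $v_j$ is affine. Its linear part $J_j$ has norm at most $1$ and rank at most $D_0$. From now on $j$ is uniform in $\{1,\dots,r\}$ and independent of $x$. Then

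$$\mathbb E\langle V_{jj},\nabla U(X_j)\rangle=\tfrac1r\,\mathbb E\operatorname{Tr}(\Lambda BG)\ge b^2/8.\tag{11}$$

Strong log-concavity gives $\mathbb E[e^{\langle y,\xi\rangle}\mid\mathcal F]\le e^{\|y\|^2/(2\alpha b)}$ for all $y$ [Led01]. By [HKZ12], every linear map $R$ determined by the answers therefore satisfies

$$\Pr\left(\alpha b\|R\xi\|^2>2\|R\|_F^2+3s\|R\|^2\right)\le e^{-s}.$$

Fix unit vectors $e,e'\in\mathbb R^b$. The functional $\xi\mapsto e^TV_{jj}e'$ has norm at most $1$. The map $\xi\mapsto(e^TV_{il}e')_{l\ne i}$ has Frobenius norm at most $1$, because $\Pi$ is a contraction. Its rows lie in different blocks and have squared norm at most $\theta$, because

$$\|P_l\Pi_{li}\|^2\le\|P_l(I-\Pi_{ll})P_l\|\le\theta\qquad(l\ne i).$$

Let $S_i=\sup_{e,e'}\sum_{l\ne i}(e^TV_{il}e')^2$. A union bound over $\frac14$-nets of size $9^b$ now gives

$$\big\|\,\|V_{jj}\|\,\big\|_{L^4}\le C/\sqrt\alpha,\qquad\|S_i\|_{L^2}\le C(\theta+1/b)/\alpha.\tag{12}$$

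**Step 2: Block $j$ leaves the unit ball.** Write $Z_i=Z(X_i)$ and $\hat V=V\oplus(-V)$, so that $Z(X+tV)=Z(X)-t\hat V$. The quadratic part of $U$ contributes at most $\alpha b^2\,\mathbb E\|V_{jj}\|\le C\sqrt\alpha\,b^2$ to (11). Fix $\alpha$ so that this is at most $b^2/16$. Then

$$\mathbb E\operatorname{Tr}(Z_j^{-1}\hat V_{jj})\ge b^2/160.$$

Let $L$ be a large constant, $s=L/b^2$ and $t=L^2/b^2$. Let $\mathcal E$ be the event that $\|X_j+tV_{jj}\|>1+b^{-2}$. Outside $\mathcal E$, each unit eigenvector $e$ of $Z_j$ with eigenvalue $\lambda$ satisfies $e^T\hat V_{jj}e\le(\lambda+b^{-2})/t$. Splitting the eigenvalues at $s$ gives

$$\operatorname{Tr}(Z_j^{-1}\hat V_{jj})\le2\rho_0/L+2\|V_{jj}\|\rho_s+\|V_{jj}\|\rho_0\mathbf 1_{\mathcal E}.$$

By Lemma 11, (12) and Hölder's inequality, $1/160\le C(L^{-1/2}+\Pr(\mathcal E)^{1/2})$. We can thus fix $L$ so that $\Pr(\mathcal E)\ge c_1>0$. Neither $L$ nor $c_1$ depends on $\theta$.

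**Step 3: The other blocks remain likely.** Let $\mathcal H=\sum_{i\ne j}\nabla^2U(X_i)[V_{ij},V_{ij}]$, where

$$\nabla^2U(X)[V,V]=\alpha b\|V\|_F^2+10\|Z^{-1/2}\hat VZ^{-1/2}\|_F^2.$$

Expanding in an eigenbasis of $X_i$ gives

$$\sum_{l\ne i}\nabla^2U(X_i)[V_{il},V_{il}]\le\left(\alpha b^3+10\rho_0(X_i)^2\right)S_i.$$

Hence $\mathbb E\mathcal H\le Cb^4(\theta+1/b)$. Fix $\theta$ small enough that, for large $b$, we have $t^2\mathcal H\le1$ except with probability $c_1/4$.

When $t^2\mathcal H\le1$, every $i\ne j$ has $\|tZ_i^{-1/2}\hat V_{ij}Z_i^{-1/2}\|\le1/2$. The inequality $-\log(1-y)\le y+y^2$ for $|y|\le1/2$ then gives

$$\sum_{i\ne j}\left(U(X_i+tV_{ij})-U(X_i)\right)\le t\sum_{i\ne j}\langle V_{ij},\nabla U(X_i)\rangle+1.\tag{13}$$

To bound the right side, integrate by parts twice on $\mathcal F$:

$$\mathbb E\left(\langle v_j,\nabla\mathbf U\rangle-\operatorname{Tr}J_j\right)^2=\mathbb E\left[\mathcal H+\nabla^2U(X_j)[V_{jj},V_{jj}]+\operatorname{Tr}J_j^2\right]\le Cb^4.$$

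Here we bounded the middle term by $(\alpha b^2+10\rho_0^2)\|V_{jj}\|^2$. We also have $|\operatorname{Tr}J_j|\le D_0$ and $\mathbb E|\langle V_{jj},\nabla U(X_j)\rangle|\le Cb^2$. So the right side of (13) has expected absolute value $O(1)$.

By Markov's inequality, there are a constant $K$ and an event $\mathcal E'\subseteq\mathcal E$ of probability at least $c_1/2$ on which both $\|V_{jj}\|$ and the left side of (13) are at most $K$.

**Step 4: Concluding the argument.** Let $\sigma=1+2Kt$, which is at most $2$ for large $b$. Let $\nu_j$ be the law obtained from $\mu$ by multiplying block $j$ by $\sigma$. This law does not depend on the algorithm.

The matrix $(X_j+tV_{jj})/\sigma$ is a convex combination of $X_j$ and $V_{jj}/(2K)$. So on $\mathcal E'$,

$$U\big((X_j+tV_{jj})/\sigma\big)\le U(X_j)+2Kt\,U\big(V_{jj}/(2K)\big)\le U(X_j)+C.$$

Also $\sigma^{D_0}\le C$. Thus on $\mathcal E'$, the density of $\nu_j$ at $x+tv_j(x)$ is at least a constant times the density of $\mu$ at $x$.

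The map $x\mapsto x+tv_j(x)$ is a bijection of each $\mathcal F$, with Jacobian at least $(1-t)^{D_0}\ge c$. It preserves all answers, and on $\mathcal E'$ its image is far. Therefore, for an absolute constant $c_2>0$,

$$\frac1r\sum_j\nu_j(\text{far and accepted})\ge c_2\left(\frac{c_1}2-\mu(\text{rejected})\right).$$

Averaging over the coins of a tester with error $\delta$ gives $\delta\ge c_2(c_1/2-\delta)$. This is false for a small constant $\delta$. ∎

## 4 Adaptive matrix-vector queries

In this section $p<\infty$ is fixed, constants may depend on $p$, and

$$q_*=\left(\tfrac1\epsilon\log^2\tfrac1\epsilon\right)^{p/(2p+1)}.$$

The upper bound uses the Krylov tester of [NSW22] and the implicit deflation of [AL86]. We add a monomial factor to the polynomial and rebalance the degrees.

**Theorem 12.** *There is a one-sided $\ell_p$-tester that makes $O(q_*)$ matrix-vector queries.*

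*Proof.* The tester rejects if $f$ takes a negative value on $\operatorname{span}(g,Ag,\dots,A^qg)$, where $q=O(q_*)$. Let $A$ be far with $\lambda_{\min}(A)=-1$. Put $j=\lceil p\rceil$ and $R=q_*^{-1/p}/\epsilon$. At most $q_*$ eigenvalues exceed $R$.

A rescaled Chebyshev polynomial $T$ of degree $O(\sqrt{R+1}\log\frac1\epsilon)=O(q_*)$ satisfies $T(-1)=1$ and $|T|\le\epsilon^{j+1}/100$ on $[0,R]$. Set

$$P(x)=x^j\,T(x)\prod_{\lambda_i>R}\frac{\lambda_i-x}{\lambda_i+1}.$$

Then $P(-1)^2=1$, and

$$\sum_{\lambda_i>0}\lambda_iP(\lambda_i)^2\le10^{-4}\epsilon^{2j+2}\|A\|_p^{2j+1}\le10^{-4}.$$

So $f(P(A)g)<0$ with probability at least $0.9$. ∎

**Theorem 13.** *If $d\ge1/\epsilon$, a two-sided $\ell_p$-tester needs $\Omega(q_*)$ matrix-vector queries.*

The inverse Wishart law $\mathrm{IW}(\Sigma,\nu)$ in dimension $n$ is the law of $(GG^T)^{-1}$, where $G$ has $\nu$ independent $\mathcal N(0,\Sigma^{-1})$ columns. Up to a factor independent of $\Sigma$, its density is

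$$(\det\Sigma)^{\nu/2}(\det X)^{-(\nu+n+1)/2}\exp\left(-\tfrac12\operatorname{Tr}\Sigma X^{-1}\right).$$

For a large integer $a$, let $n=\lceil a^2/\log a\rceil$, $\nu=n+a$ and $\theta=7/8$. Let $u$ be a uniform unit vector. Under $P_0$, let $X\sim\mathrm{IW}(I,\nu)$ independently of $u$. Under $P_1$, let $X\sim\mathrm{IW}(I-\theta uu^T,\nu)$.

**Lemma 14.** *For any algorithm making $q\le ca$ adaptive matrix-vector queries to $X$, the total variation distance between its transcripts under $P_0$ and $P_1$ is $o(1)$ as $a\to\infty$.*

*Proof.* **Step 1: The likelihood ratio.** After $t$ queries with span $V_t$, let $S_t=(XV_t)^\perp$, and let $X_t$ be the compression of $X$ to $S_t$. Since $X\succ0$, we have $\mathbb R^n=V_t\oplus S_t$. So we may take the next query to be a unit vector $w_t\in S_t$. The answer is orthogonal to $V_t$, and hence is equivalent to the pair

$$\chi_t=1/(w_t^TX_tw_t),\qquad r_t=X_tw_t/\|X_tw_t\|.$$

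Moreover $S_{t+1}=S_t\cap r_t^\perp$.

We claim that, given $u$ and the earlier answers, $X_t\sim\mathrm{IW}(\Sigma_t,\nu+t)$, where $\Sigma_t$ is the compression of $\Sigma$ to $S_t$. Assume this for $t$. In an orthonormal basis starting with $w_t$, write

$$X_t=\begin{pmatrix}1/\chi&\beta^T/\chi\\ \beta/\chi&B+\beta\beta^T/\chi\end{pmatrix},\qquad K=\begin{pmatrix}-\beta^T\\ I\end{pmatrix}.$$

The columns of $K$ span $S_{t+1}$, and we have $K^TX_tK=B$ and $X_t^{-1}=\chi e_1e_1^T+KB^{-1}K^T$. The change of variables has Jacobian $\chi^{-(n-t+1)}$. So $(\chi,\beta,B)$ has density proportional to

$$(\det\Sigma_t)^{\frac{\nu+t}2}\,\chi^{\frac{a+2t-1}2}e^{-\chi w_t^T\Sigma w_t/2}\,(\det B)^{-\frac{\nu+n+1}2}e^{-\operatorname{Tr}(K^T\Sigma_tKB^{-1})/2}.$$

This proves the claim for $t+1$. Integrating out $B$ replaces the last two factors by a constant times $\big((1+\|\beta\|^2)\det\Sigma_{t+1}\big)^{-(\nu+t+1)/2}$.

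It follows that $\chi_tw_t^T\Sigma w_t$ is chi-squared with $a+2t+1\le2a$ degrees of freedom. Under $P_0$ we have $r_t=\omega w_t+\sqrt{1-\omega^2}\,\xi$, where $\chi_t,\omega,\xi$ are independent, $\xi$ is uniform on the sphere of $S_t\cap w_t^\perp$, and $\omega^2\sim\mathrm{Beta}(\frac{a+2t+2}2,\frac{n-t-1}2)$.

Let $u_t$ be the projection of $u$ onto $S_t$, and let $\delta_t=1-\theta\|u_t\|^2\ge1/8$. Given $u$, the likelihood ratio of this answer is

$$\ell_t(u)=e^{\theta\chi_t(u^Tw_t)^2/2}\,\psi_t(u^Tr_t),\qquad\psi_t(s)=\delta_t^{-1/2}\left(1+\theta s^2/\delta_t\right)^{-(\nu+t+1)/2}.$$

The function $\psi_t$ is even, with $|\psi_t|\le C$, $|\psi_t'|\le C\sqrt n$ and $|\psi_t''|\le Cn$.

**Step 2: The spike stays hidden.** Let $\mathcal G_t$ consist of the first $t$ answers together with $u-u_t$. Put $\hat u_t=u_t/\|u_t\|$ and $Q_t=\sum_{s<t}\chi_s(u^Tw_s)^2$.

The likelihood ratio of the first $t$ answers is $e^{\theta Q_t/2}\prod_{s<t}\psi_s(u^Tr_s)$. The product is determined by $\mathcal G_t$, and it has $P_0$-mean at most $1$ because $Q_t\ge0$. Under $P_0$, the vector $\hat u_t$ is uniform on the sphere of $S_t$ given $\mathcal G_t$. So for any unit vector $y\in S_t$ chosen from $\mathcal G_t$ and independent randomness, the spherical cap bound gives

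$$P_1\left(Q_t\le B,\ n(\hat u_t^Ty)^2>4B\right)\le e^{B/2}\cdot2e^{-B}.$$

Let $B_t=n^{0.01}(1+128a/n)^t$. For small $c$ we have $B_q\le n^{0.02}/4$. Also $\chi_t\le32a$ except with probability $e^{-\Omega(a)}$. Taking $y=w_t$ and inducting on $t$ shows that $Q_t\le B_t$ for all $t\le q$, except with probability $\exp(-n^{\Omega(1)})$. Hence, with $\zeta=n^{-0.49}$, every such $y$ satisfies

$$P_1(|\hat u_t^Ty|>\zeta)\le n^{-10}.\tag{14}$$

**Step 3: Different spikes have nearly uncorrelated likelihoods.** Fix $\mathcal G_t$, and take expectations over the next answer under $P_0$. Call a value of $u$ *typical* if $|\hat u_t^Tw_t|\le\zeta$. In every fixed $L^k$ norm, $\chi_t=O(a)$, $\omega^2=O(a/n)$ and $u^T\xi=O(n^{-1/2})$. So for typical $u$, Taylor's theorem gives

$$\ell_t(u)=\psi_t(u^T\xi)+\omega\,(u^Tw_t)\,\psi_t'(u^T\xi)+\mathrm{Err},\qquad\|\mathrm{Err}\|_{L^2}\le Ca\zeta^2.$$

Expand $\ell_t(u)$ in spherical harmonics of $\xi$, with $\chi_t$ and $\omega$ held fixed. Since $\psi_t$ is even and $\mathbb E_0\ell_t(u)=1$, the degree-zero part is within $Ca\zeta^2$ of $1$ in $L^2$. The degree-one part has norm at most $C\sqrt a\,\zeta$, and the whole function has norm at most $C$.

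Now let $u,u'$ be typical with $|\hat u_t^T\hat u_t'|\le\zeta$. Their likelihoods depend on $\xi$ only through $e^T\xi$ and $e'^T\xi$ respectively, for unit vectors $e,e'$ with $|e^Te'|\le2\zeta$. By the Funk–Hecke formula, the inner product of their degree-$j$ parts is at most $|G_j(e^Te')|$ times the product of the norms. Here $G_j$ is the normalized Gegenbauer polynomial, and

$$G_j(s)=\mathbb E\left(s+i\sqrt{1-s^2}\,\eta\right)^j,$$

with $\eta$ a coordinate of a uniform unit vector in $\mathbb R^{n-t-2}$ [AH12]. Thus $G_1(s)=s$, and $|G_j(s)|\le s^2+2/n$ for $j\ge2$. Since $a\le n^{0.51}$,

$$\mathbb E_0[\ell_t(u)\ell_t(u')]-1\le C(a^2\zeta^4+a\zeta^3+\zeta^2)\le n^{-0.9}.\tag{15}$$

**Step 4: Summing the divergences.** Let $\pi$ be the law of $u$ given $\mathcal G_t$ under $P_1$. The next answer has density $\int\ell_t(u)\,d\pi(u)$ relative to its null law. Put

$$\varepsilon_t=\pi(u\text{ is not typical})+(\pi\otimes\pi)(|\hat u_t^T\hat u_t'|>\zeta).$$

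By (14), $\mathbb E_1\varepsilon_t\le2n^{-10}$.

For any single $u$, the Kullback–Leibler divergence of the next answer from its null law is at most $Ca$, since $\log\ell_t\le\chi_t+C$. If $\varepsilon_t\le1/2$, then Step 3 bounds the $\chi^2$ divergence of the mixture over typical $u$ by $n^{-0.9}+C\varepsilon_t$. By convexity, in all cases the full mixture has Kullback–Leibler divergence at most $n^{-0.9}+Ca\varepsilon_t$.

Averaging over $u-u_t$ can only lower the divergence. By the chain rule, the transcripts have divergence at most $q(n^{-0.9}+Can^{-10})=o(1)$. Pinsker's inequality finishes the proof. ∎

*Proof of Theorem 13.* Let $A=X-I/(5\nu)$. Under $P_0$, we have $\|X^{-1}\|\le5\nu$ with probability $1-o(1)$ [DS01], so $A$ is PSD. Under $P_1$, the variable $u^TX^{-1}u$ is $8$ times a chi-squared variable with $\nu$ degrees of freedom. So $\lambda_{\min}(A)\le-2/(35\nu)$ with probability $1-o(1)$.

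For $X'\sim\mathrm{IW}(I,\nu)$ we have $\mathbb E\operatorname{Tr}X'=n/(a-1)$ and $\mathbb E\|X'\|^{1/2}\le e\sqrt\nu/a$ [HMT11, Section 10.1]. Under $P_1$ we can write $X=\Sigma^{1/2}X'\Sigma^{1/2}$ with $\Sigma\preceq I$. Interpolating between the trace and the operator norm gives $\|A\|_p\le Cna^{1/p-2}$ with probability $0.99$.

Thus $A$ is far provided that $\epsilon\le c\,a^{-2-1/p}\log^2a$. This holds for $a=\lfloor c'q_*\rfloor$ with $c'$ small. For small $\epsilon$ we also have $n\le1/\epsilon\le d$. The theorem now follows from Lemma 14. ∎

## 5 Non-adaptive testers

For $\kappa\le1$, [NSW22] shows that non-adaptive two-sided testers need $\Omega(k_2^2)$ linear measurements. This is matched in [NSW22] for $p=1$, and by the sketch of [SW23] for $p\ge2$. We cover $1<p<2$ by combining the head–tail analysis of [SW23] with a residual estimate as in [LLW24].

**Theorem 15.** *There is a non-adaptive two-sided $\ell_p$-tester that makes $O(k_2^2)$ vector-matrix-vector queries.*

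*Proof.* Let $r=\lceil Lk_2\rceil$ with $L$ a large constant. Let $G,G'\in\mathbb R^{d\times m}$ have independent $\mathcal N(0,1/m)$ entries, where $m=Cr$. We query $G^TAG$ and $G^TAG'$. Write $B_{-r}$ for a matrix $B$ with its $r$ largest singular values set to zero, and let $\sigma=\|A_{-r}\|_F/\sqrt r$.

For fixed $B$, projection-cost preservation [CEM+15] gives $\|(BG)_{-r}\|_F^2=(1\pm\frac12)\|B_{-r}\|_F^2$ with probability $0.99$. Applying this twice shows that $\hat\sigma=\|(G^TAG')_{-r}\|_F/\sqrt r$ is within a factor of $2$ of $\sigma$.

Let $A'=A_{-2r}$. Then $\|A'\|\le\sigma$ and $\|A'\|_F\le\sqrt r\,\sigma$. By (2) and a net argument, with probability $0.99$,

$$\left\|G^TA'G-\tfrac1m(\operatorname{Tr}A')I\right\|\le C_0\sigma,$$

where $C_0$ does not depend on $L$. The matrix $H=G^T(A-A')G$ has rank at most $2r$, so its median eigenvalue is $0$. Let $\Delta$ be the median eigenvalue of $G^TAG$ minus its smallest eigenvalue. Weyl's inequality gives $|\Delta+\lambda_{\min}(H)|\le2C_0\sigma$. We reject if $\Delta>4C_0\hat\sigma$.

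If $A$ is PSD, then $\lambda_{\min}(H)=0$ and we accept. Suppose that $A$ is far with $\lambda_{\min}(A)=-1$. By (4), at most $k_2$ eigenvalues have magnitude $1$ or more. Hence $\sigma^2\le1/L$, and $-1$ is an eigenvalue of $A-A'$.

Let the columns of $V$ be an orthonormal basis for the range of $A-A'$. With probability $0.99$, all singular values of $V^TG$ are at least $1/2$, and then $\lambda_{\min}(H)\le-1/4$. For large $L$ this gives $\Delta>8C_0\sigma$, and we reject. ∎

## 6 Conclusion and Open Problems

We have determined the adaptive vector-matrix-vector complexity of PSD testing up to constants whenever $\kappa\le d^{1/10}$ or $\kappa\ge d^2$, for both kinds of error. We have done the same for matrix-vector queries when $p$ is fixed and finite and $d\ge1/\epsilon$. The following questions remain open.

- For $d^{1/10}<\kappa<d^2$, our bounds differ by a factor of up to $\log d$. We expect Theorem 8 to be tight in this range, but have not proved it.
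- Does the one-sided lower bound $\Omega(k_1)$ hold for general adaptive linear measurements when $p>1$?
- What is the exact matrix-vector complexity when $d<1/\epsilon$, or when $p$ grows with $1/\epsilon$?
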